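\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[hidelinks]{hyperref}

\declaretheorem[name=Theorem]{theorem}
\declaretheorem[name=Lemma,sibling=theorem]{lemma}
\declaretheorem[name=Fact,sibling=theorem]{fact}
\declaretheorem[name=Definition,sibling=theorem,style=definition]{definition}

\newcommand{\SSEFE}{\textup{\textsc{S-SEFE}}}
\newcommand{\vi}{\operatorname{vi}}
\newcommand{\td}{\operatorname{td}}

\title{Simultaneous Planarity as an Ordering Problem:\\
A Short Proof for Vertex Integrity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that $k$ graphs on one vertex set pairwise intersect in the same
subgraph. Can each of them be drawn without crossings so that this subgraph is
drawn identically all $k$ times? Depian, Fink, Firbas, Ganian, Pfretzschner,
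and Rutter recently proved that this question is fixed-parameter tractable in
$k$ plus the vertex integrity of the union of the graphs. We give a short proof
of their theorem. The key step is to record a solution as $k$ linear orders,
one for each graph. Ramsey's theorem then applies directly, with no
connectivity assumption and no merging of rotation systems. The proof also
lowers the running time from a tower of exponentials of unbounded height to one
of fixed height. Finally, we combine the same encoding with a recent
metatheorem to extend tractability to treedepth.
\end{abstract}

\section{Introduction}

Related networks are easiest to compare when each is drawn without crossings
and their common parts stay in place from one picture to the next.
\textsc{Simultaneous Embedding with Fixed Edges} asks whether this is possible.
Its input consists of graphs $G_1,\dots,G_k$, and a solution, called a
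\emph{simultaneous drawing}, consists of planar drawings of these graphs that
agree on all common vertices and edges. We consider the \emph{sunflower case},
\SSEFE, in which the graphs have the same vertex set and each edge belongs
either to one of them or to all of them. Edges of the second kind are
\emph{shared}, and $G=G_1\cup\dots\cup G_k$ is the \emph{union graph}.

Three input graphs suffice to make the problem NP-complete~\cite{GJPSS06}, also
in the sunflower case~\cite{Schaefer13}, while a polynomial-time algorithm for
two graphs has just been announced~\cite{FPR26}. Fink, Pfretzschner, and
Rutter~\cite{FPR23} began the parameterized study of \SSEFE. Among other
results, they gave a fixed-parameter algorithm for $k$ plus the vertex cover
number of $G$. The parameter $k$ cannot be dropped here unless
$\mathrm{P}=\mathrm{NP}$~\cite{DFFGPR25}.

A less restrictive parameter is the \emph{vertex integrity} $\vi(G)$. It is the
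least $p$ for which there is a set $X\subseteq V(G)$, called a
\emph{modulator}, such that $|X|$ plus the largest order of a component of
$G-X$ is at most $p$. Answering a question from~\cite{DFFGPR25}, Depian, Fink,
Firbas, Ganian, Pfretzschner, and Rutter~\cite{DFFGPR26} showed that \SSEFE\ is
fixed-parameter tractable in $k+p$. They reduce the input to an equivalent
instance whose size is bounded by a tower of twos of height
$O(p^2(k+2)^{p^2+1})$, and they ask whether this tower can be avoided.

\smallskip
\noindent\textbf{Contributions.}\quad
We give a short proof of their theorem. It yields an elementary running time,
that is, a tower of fixed height.

\begin{restatable}{theorem}{mainthm}
\label{thm:main}
\SSEFE\ has a fixed-parameter algorithm for the parameter $k+p$, where $k$ is
the number of input graphs and $p$ is the vertex integrity of their union. For
$k\ge 2$, inputs of size $n$ can be decided in time
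\[
  2^{2^{2^{k^{O(p^2)}}}}+p^{O(p)}\,n^{O(1)}.
\]
\end{restatable}

Like~\cite{DFFGPR26}, we follow the \emph{Ramsey pruning} scheme of Depian,
Fink, Ganian, and Surianarayanan~\cite{DFGS25}; see
also~\cite{DFFGNS26,GR26}. The scheme adds the rare components of $G-X$ to the
modulator and bundles the frequent ones into isomorphic \emph{blobs}. In any
solution, Ramsey's theorem finds several blobs of which all pairs interact in
the same way. One then tries to repeat this interaction on arbitrarily many
blobs.

This last step takes most of the work in~\cite{DFFGPR26}, where solutions are
recorded as rotation systems. A rotation system determines an embedding only
for a connected graph, so the input graphs are first made connected by gadgets.
Cyclic orders cannot be read off from pairs of elements, so the modulator is
supplied with reference edges, and a series of lemmas on angle-assignments
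shows how to merge the rotations of the blobs. Finally, a criterion in terms of
cycles and bridges is needed to see that the result is planar.

We avoid all three steps by recording solutions differently. Every planar
drawing, connected or not, can be deformed so that its vertices lie on a line
and each edge consists of three semicircles. Such a drawing is described by one
linear order. We deform each of the $k$ drawings \emph{separately}, which
destroys their coincidence on the shared graph but keeps its embedding. A
solution thus becomes a tuple of $k$ linear orders (Lemma~\ref{lem:layout}).
Linear orders can be copied from a few blobs to many, one pair of elements at a
time, and any defect of the copy would already be visible on the original blobs
(Lemma~\ref{lem:pump}). A count then bounds the size of minimal no-instances
(Lemma~\ref{lem:minimal}). The elementary bound comes from handling the
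enlarged modulator by the pigeonhole principle, so that its size never enters a
Ramsey number.

Several ingredients besides the pruning scheme are borrowed. The deformation
uses the walk around a spanning tree known from Pach and Wenger~\cite{PW01}.
Book embeddings with one common spine have been used for simultaneous planarity
when the shared graph is connected~\cite{ADFPR12}. Stretching a homogeneous
structure goes back to Ramsey's original paper~\cite{Ramsey30} and is used for
vertex orders in~\cite{DFGS25,DFFGNS26}. From~\cite{DFFGPR26} we take the
observations that relative positions can be tested on a cycle and a vertex, and
that a cycle meets few blobs. Our proof invokes no lemma of these papers.

The encoding has one further consequence. \SSEFE\ is NP-hard for $k=3$ and
union graphs of pathwidth at most~$5$~\cite{DFFGPR26}. Treedepth lies between
vertex integrity and pathwidth, and it falls on the tractable side.

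\begin{restatable}{theorem}{tdthm}
\label{thm:td}
\SSEFE\ has a fixed-parameter algorithm for $k$ plus the treedepth of the union
graph.
\end{restatable}

Theorem~\ref{thm:td} rests on a metatheorem from a recent
preprint~\cite{DGGGW26} and comes with no explicit time bound. The proof of
Theorem~\ref{thm:main} does not use that metatheorem.

\section{Preliminaries}
\label{sec:prelims}

We write $[n]=\{1,\dots,n\}$. Ramsey's theorem~\cite{Ramsey30} provides a least
number $R(r,c)$ such that, whenever the pairs from a set of $R(r,c)$ elements
are colored with $c$ colors, some $r$ elements have all their pairs colored
alike. The usual greedy proof gives $R(r,c)\le c^{rc}$ for $c\ge2$.

\paragraph{Instances and Drawings.}
We assume $k\ge2$, since $k=1$ is planarity testing. An \emph{instance} is a
simple graph $G$ with edge labels from $\{0,1,\dots,k\}$. Label $0$ marks the
shared edges, and $G_i$ is the spanning subgraph formed by the edges labeled
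$0$ or $i$. A \emph{subinstance} is an induced subgraph with the inherited
labels, and isomorphisms must preserve labels. Subinstances of yes-instances
are yes-instances, and passing to a subinstance does not increase the vertex
integrity.

We draw on the oriented sphere $\mathbb R^2\cup\{\infty\}$, so a directed cycle
in a planar drawing has a left and a right side. We use basic plane topology,
in particular the Schoenflies theorem, as presented in~\cite{MT01}. We also use
the standard combinatorial description of \SSEFE.

\begin{fact}[J\"unger and Schulz~\cite{JS09}]
\label{fact:js}
An instance $G$ is a yes-instance if and only if $G_1,\dots,G_k$ have drawings
$\Gamma_1,\dots,\Gamma_k$ such that
\begin{enumerate}
\item[\textup{(S1)}] no $\Gamma_i$ has a crossing,
\item[\textup{(S2)}] any three shared edges at a common vertex have the same
  clockwise order in all $\Gamma_i$, and
\item[\textup{(S3)}] for every directed cycle $Z$ of shared edges, each vertex
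  not on $Z$ lies on the same side of $Z$ in all $\Gamma_i$.
\end{enumerate}
\end{fact}

The usual formulation asks that all $\Gamma_i$ give the shared graph the same
rotation system, and that they place each of its components in the same face of
each other component. The first requirement is (S2). The second then follows
from (S3), since any two faces of a plane graph are separated by one of its
cycles. Conversely, a simultaneous drawing clearly satisfies
(S1)--(S3).\footnote{The statement in~\cite[Theorem~4]{JS09} is for $k=2$. The
value of $k$ plays no role: two planar drawings of the shared graph that agree
in these two respects differ by an orientation-preserving homeomorphism of the
sphere, so each $\Gamma_i$ can be moved to agree with $\Gamma_1$.}

\paragraph{A Characterization by Linear Orders.}
The \emph{points} of $G$ are its vertices together with the two ordered pairs
$(u,v)$ and $(v,u)$ for each edge $uv$. We denote the set of points by $P(G)$.
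Identifying a vertex $v$ with $(v,v)$ shows that $|P(G)|\le|V(G)|^2$.

Given a linear order $\prec$ of $P(G)$, place the points on the horizontal axis
in this order. Draw each edge $uv$ of $G_i$ as three semicircles,
\[
  u\;\frown\;(u,v)\;\smile\;(v,u)\;\frown\;v,
\]
the first and last above the axis and the middle one below it. The result,
which may have crossings, is the \emph{arc diagram} of $G_i$ under $\prec$.

\begin{definition}[Layout]
A \emph{layout} of $G$ is a tuple $(\prec_1,\dots,\prec_k)$ of linear orders of
$P(G)$. It is \emph{valid} if (S1)--(S3) hold when $\Gamma_i$ is the arc
diagram of $G_i$ under $\prec_i$.
\end{definition}

Validity depends only on the orders. Indeed, sliding the points along the axis
without reordering them neither creates nor removes a crossing, and it deforms
a crossing-free diagram by an isotopy.

Restricting a layout to a subinstance merely erases vertices and edges from the
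diagrams. Hence restrictions of valid layouts are valid. An invalid layout has
a \emph{violation}: one or two edges that form a crossing, three edges that
fail (S2), or a cycle and a vertex that fail (S3). The layout stays invalid on
every subinstance that contains the violation.

\begin{lemma}
\label{lem:layout}
An instance is a yes-instance if and only if it has a valid layout.
\end{lemma}

\begin{proof}
An instance with a valid layout is a yes-instance by Fact~\ref{fact:js}.
Conversely, let $\Gamma_1,\dots,\Gamma_k$ satisfy (S1)--(S3). These conditions
persist when each $\Gamma_i$ is moved by its own orientation-preserving
homeomorphism of the sphere. It therefore suffices to move a single $\Gamma_i$,
which we may take to be polygonal, onto an arc diagram.

Add auxiliary edges, without crossings, until the drawing is connected, and
choose a spanning tree $T$. A thin closed neighborhood $\Delta$ of $T$ is a
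disk. Each edge not in $T$ consists of three arcs, which run inside, outside,
and inside $\Delta$. We now make small dents in $\Delta$, keeping it a disk. At
the middle of each edge of $T$, push the boundary of $\Delta$ from one side
just across the edge, so that this edge also runs inside, outside, and inside.
At each vertex, push the boundary inwards, avoiding the edges, until it touches
the vertex. Then delete the auxiliary edges.

By the Schoenflies theorem, an orientation-preserving homeomorphism maps
$\Delta$ onto the upper half-plane and its boundary onto the axis, with
$\infty$ off the drawing. All vertices now lie on the axis, and every edge $uv$
crosses the axis twice. Name these crossings $(u,v)$ and $(v,u)$, in the order
from $u$ to $v$. The arcs in either half-plane do not cross, so their ends do
not alternate. Thus the semicircles with the same ends do not cross either, and
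they cut the half-plane into disks in the same pattern. Applying the
Schoenflies theorem to each disk, we move the arcs onto the semicircles while
fixing the axis. The result is the arc diagram of $G_i$ under the order along
the axis, into which the points of edges not in $G_i$ may be inserted anywhere.
\end{proof}

\section{An Elementary Time Bound for Vertex Integrity and
\texorpdfstring{$\boldsymbol{k}$}{k}}
\label{sec:vi}

We now prove Theorem~\ref{thm:main}. The central lemma says that if a
yes-instance consists of a core and enough identical blobs, then any number of
further blobs can be added. We first state this lemma and derive the theorem
from it.

\begin{definition}[Blow-up]
Let $F$ be an instance whose vertex set is partitioned into a \emph{core} $Y$
and a nonempty set $B$. The \emph{blow-up} $F^n$ is obtained from $n$ disjoint
copies of $F$ by identifying their copies of $F[Y]$. The copies
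$B^1,\dots,B^n$ of $B$ are its \emph{blobs}.
\end{definition}

Put $Q=P(F)\setminus P(F[Y])$. No edge joins two blobs, so $P(F^n)$ is the
disjoint union of $P(F[Y])$ and $n$ copies $Q^1,\dots,Q^n$ of $Q$.

\begin{lemma}
\label{lem:pump}
Let $|V(F)|\le m$ and $|Q|\le b$, and put $N=m^{2kb}\cdot R(b+2,4^{kb})$. If
$F^N$ is a yes-instance, then so is $F^n$ for every $n$.
\end{lemma}

We prove Lemma~\ref{lem:pump} in Section~\ref{sec:pump}. To apply it, fix
$p\ge1$ and set
\[
  t=(k+2)^{p^2},\qquad b=p^2t,\qquad A=b\cdot R(b+2,4^{kb}),\qquad
  M=A^{(2kb+1)^t}.
\]
Both $\log A$ and $(2kb+1)^t$ are at most $2^{O(kb)}$, and $kb=k^{O(p^2)}$.
Hence
\begin{equation}
\label{eq:M}
  M\le 2^{2^{k^{O(p^2)}}}.
\end{equation}

Let $X$ be a modulator witnessing $\vi(G)\le p$. Two components $C,C'$ of $G-X$
have the same \emph{type} if some isomorphism from $G[X\cup C]$ to
$G[X\cup C']$ fixes $X$ pointwise. Each vertex pair is a non-edge or carries
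one of $k+1$ labels, so there are at most $p(k+2)^{\binom p2}\le t$ types. An
instance formed by attaching components of these types to $G[X]$ is determined,
up to isomorphism, by the number of components of each type.

Call a no-instance \emph{minimal} if all its proper subinstances are
yes-instances.

\begin{lemma}
\label{lem:minimal}
Every minimal no-instance $G$ with $\vi(G)\le p$ has at most $M$ vertices.
\end{lemma}

\begin{proof}
Number the $s\le t$ types that occur in $G-X$ so that their multiplicities
satisfy $n_1\le\dots\le n_s$, and put $n_0=1$. Fix $j\in[s]$. Let $Y$ consist
of $X$ and all components of types $1,\dots,j-1$. Let $B$ consist of one
component of each of the types $j,\dots,s$, and let $F=G[Y\cup B]$.

The instance $F$ contains at most $tn_{j-1}$ components of $G-X$, so
$|V(F)|\le bn_{j-1}$. Each point in $Q$ is a point of $G[X\cup C]$ for one of
the at most $t$ components $C\subseteq B$, so $|Q|\le b$. Let $N$ be the number
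from Lemma~\ref{lem:pump} for $m=bn_{j-1}$.

Suppose that $n_j>N$. Then $F^N$ is isomorphic to a proper subinstance of $G$
and is therefore a yes-instance. By Lemma~\ref{lem:pump}, so is $F^{n_s}$. But
$F^{n_s}$ contains a copy of $G$, a contradiction. Thus $n_j\le N$, that is,
\[
  bn_j\le A\cdot(bn_{j-1})^{2kb}.
\]
Since $bn_0\le A$, induction gives $bn_j\le A^{(2kb+1)^j}$ for $0\le j\le s$.
Hence $|V(G)|\le bn_s\le M$.
\end{proof}

A bound on the minimal no-instances gives an algorithm by the standard
truncation argument.

\mainthm*

\begin{proof}
Compute $p=\vi(G)$ and a modulator $X$ in time
$p^{O(p)}n^{O(1)}$~\cite{DDH16}. Within the same time bound, sort the
components of $G-X$ into types by trying all bijections. Obtain $G'$ by keeping
$X$ and $M$ components of each type, or all of them if there are fewer.

If $G$ is a yes-instance, so is its subinstance $G'$. Otherwise $G$ contains a
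minimal no-instance $H$. As $\vi(H)\le p$, Lemma~\ref{lem:minimal} shows that
$H$ meets at most $M$ components of $G-X$. Then $G'$ contains a copy of $H$ and
is a no-instance too.

By Lemma~\ref{lem:layout}, it remains to search for a valid layout of $G'$.
Since $G'$ has $m\le bM$ vertices, it has at most $((m^2)!)^k$ layouts and at
most $2^{m^2}$ cycles. Testing (S1)--(S3) for all layouts thus takes time
$2^{M^{O(1)}}$, and~\eqref{eq:M} gives the stated bound.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:pump}}
\label{sec:pump}

For a set $S$ of blob indices, let $F^S$ be the subinstance induced by $Y$ and
the blobs $B^j$ with $j\in S$. We identify $F^S$ with $F^{|S|}$ by renumbering
these blobs in increasing order. For a layout $L$, let $L[S]$ be its
restriction to $F^S$, read as a layout of $F^{|S|}$.

Put $r=b+2\ge3$. By Lemma~\ref{lem:layout}, $F^N$ has a valid layout $L$, and
it suffices to construct a valid layout of $F^n$. We may assume $n\ge r$, as
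smaller blow-ups are subinstances of $F^r$.

\paragraph{Finding $\boldsymbol{r}$ Uniform Blobs.}
The layouts $L[\{j\}]$ with $j\in[N]$ all agree on $P(F[Y])$. Each is therefore
determined by the ranks of the points of $Q$ in its $k$ orders. Ranks are at
most $m^2$, which leaves at most $m^{2kb}$ possibilities. So there is a set $J$
of $R(r,4^{kb})$ indices $j$ for which $L[\{j\}]$ is one and the same layout
$\lambda_1$.

For $j<j'$ in $J$, the layout $\lambda_1$ fixes all comparisons in
$L[\{j,j'\}]$ except those between $Q^j$ and $Q^{j'}$. Two sequences of length
at most $b$ can be interleaved in at most $4^b$ ways, so $L[\{j,j'\}]$ takes at
most $4^{kb}$ values. By Ramsey's theorem, it takes a single value $\lambda_2$
on the pairs of some $r$-element set $I\subseteq J$. Thus $L^*=L[I]$ is a valid
layout of $F^r$ with
\begin{equation}
\label{eq:uniform}
  L^*[\{j\}]=\lambda_1\quad\text{and}\quad L^*[\{j,j'\}]=\lambda_2
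  \qquad\text{for all distinct }j,j'\in[r].
\end{equation}

\paragraph{Copying the Orders.}
For $i\in[k]$, define a relation $\prec_i$ on $P(F^n)$ as follows. Given two
distinct points, choose $j<j'$ such that both are points of $F^{\{j,j'\}}$, and
compare them as the $i$th order of $\lambda_2$ does. The choice of $j,j'$ is
unique unless both points belong to the core together with a single blob. In
that case every choice gives the comparison made by $\lambda_1$,
by~\eqref{eq:uniform}. Hence $\prec_i$ is well defined.

By~\eqref{eq:uniform}, the orders of $L^*$ obey the same rule. Writing
$L'=(\prec_1,\dots,\prec_k)$, we therefore have
\begin{equation}
\label{eq:copy}
  L'[S]=L^*\qquad\text{for every $r$-element set }S\subseteq[n].
\end{equation}
Since $r\ge3$, any three points belong to such an $F^S$. Thus each $\prec_i$ is
transitive, and $L'$ is a layout of $F^n$.

\paragraph{Checking Validity.}
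All blobs have the same set $W$ of neighbors in $Y$. Each $w\in W$ contributes
a point $(w,u)$ to $Q$, so $|W|\le b$. A directed cycle that meets several
blobs leaves each of them along an edge into $W$, and these edges have distinct
heads. Hence every cycle meets at most $b$ blobs. Moreover, a vertex or an edge
meets at most one blob.

A violation of $L'$ would therefore meet at most $\max\{3,b+1\}\le r$ blobs,
and so it would lie in some $F^S$ with $|S|=r$. This is impossible
by~\eqref{eq:copy}, because $L^*$ is valid. Hence $L'$ is valid, which proves
Lemma~\ref{lem:pump} and completes the proof of Theorem~\ref{thm:main}. \qed

\section{Tractability for Treedepth and
\texorpdfstring{$\boldsymbol{k}$}{k}}
\label{sec:td}

A \emph{Strict NP sentence} has the form
$\exists R_1\cdots\exists R_\ell\,\forall x_1\cdots\forall x_q\;\psi$, where
the $R_i$ are relation variables and $\psi$ is quantifier-free. Depian, Ganian,
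Greilhuber, Gr\"undel, and Wietheger~\cite{DGGGW26} give an algorithm that
decides whether a relational structure of size $n$ satisfies such a sentence
$\varphi$ in time $f(|\varphi|,d)\cdot n$. Here $f$ is computable and $d$ is
the treedepth of the Gaifman graph of the structure. Layouts bring \SSEFE\
within reach of this result.

\tdthm*

\begin{proof}
Compute a depth-first search forest of $G$, and let $h$ be the largest number
of vertices on a root-to-leaf path. Then $\td(G)\le h$. A graph of treedepth at
most $d$ has no path on $2^d$ vertices~\cite[Chapter~6]{NO12}. So
$h<2^{\td(G)}$, and every cycle of $G$ has fewer than $2^h$ vertices. Put
$q=\max\{6,2^h\}$.

View $G$ as a structure on $V(G)$ with one binary relation per label; its
Gaifman graph is the union graph. Points are vertex pairs, so a $4$-ary
relation on $V(G)$ induces a binary relation on $P(G)$. The axioms of a linear
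order involve at most three points, and thus at most six vertices. A violation
involves at most $q$ vertices. Hence $4$-ary relations $R_1,\dots,R_k$ induce a
valid layout of $G$ if and only if they do so on every subinstance with at most
$q$ vertices.

By listing all structures on at most $q$ elements, we can compute from $k$ and
$q$ a quantifier-free formula $\psi$ stating that $R_1,\dots,R_k$ induce a
valid layout on $\{x_1,\dots,x_q\}$. By Lemma~\ref{lem:layout}, $G$ is a
yes-instance if and only if it satisfies
$\exists R_1\cdots\exists R_k\,\forall x_1\cdots\forall x_q\;\psi$. The
algorithm of~\cite{DGGGW26} decides this in fixed-parameter time.
\end{proof}

\section{Concluding Remarks}

Giving each input graph its own linear order turns \SSEFE\ into an ordering
problem with local constraints, and Ramsey pruning then needs no further
topology. The running time in Theorem~\ref{thm:main} is elementary but still
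far from practical, and we do not know how large minimal no-instances can
really be. It also remains to find an explicit bound for Theorem~\ref{thm:td}.
Finally, the sunflower assumption is what allows us, through
Fact~\ref{fact:js}, to deform the $k$ drawings independently. The general case
would need a substitute for this step.

\end{document}
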